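\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}

\title{Insufficiency of reciprocity obstructions for homogeneous spaces over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

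\begin{abstract}
Over the function field of any $p$-adic curve, we construct a homogeneous space of $\SL_N$ with finite supersolvable geometric stabilizers that has a point over the completion at every discrete valuation, but no rational point. All these local points are rationally equivalent to a single global zero-cycle of degree one. Hence no reciprocity law in unramified cohomology explains the failure, whatever the degree and the coefficients. We give similar counterexamples to weak approximation. This contrasts with the case of commutative stabilizers over the same fields, and with that of supersolvable stabilizers over number fields. The obstruction is the monodromy of a sign attached to decompositions of Brauer classes as cup-products.
\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 14G12, 12G05, 14C25, 14M17.

\tableofcontents

\section{Introduction}

\subsection{Context}

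Over a number field, Colliot-Th\'el\`ene conjectures that the Brauer--Manin obstruction accounts for all failures of the Hasse principle and of weak approximation on homogeneous spaces of $\SL_N$. Borovoi proved this for connected or commutative stabilizers \cite{Bor}. Harpaz and Wittenberg proved it for finite stabilizers that are supersolvable as groups with an outer Galois action \cite[Th\'eor\`eme~B]{HW}.

Now let $K$ be the function field of a smooth projective geometrically integral curve $C$ over a finite extension $k_0$ of $\Qbf_p$. Write $\Omega$ for the set of discrete valuations of rank one of $K$, and $\Omega_0\subset\Omega$ for the set of closed points of $C$. The field $K$ has cohomological dimension $3$, and the counterpart of the Brauer--Manin obstruction comes from the complex
\[
\HH^3(K,\Qbf/\Zbf(2))\longrightarrow\bigoplus_{v\in\Omega_0}\HH^3(K_v,\Qbf/\Zbf(2))\longrightarrow\Qbf/\Zbf .
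\]
Let $Y$ be a smooth geometrically integral $K$-variety and $Y^c$ a smooth compactification. If a family of local points $(P_v)$ comes from $Y(K)$, then for every unramified class $\eta\in\HH^3_{\nr}(Y^c,\Qbf/\Zbf(2))$ the invariants of the $\eta(P_v)$ add up to zero. The failure of this condition is called the {\em reciprocity obstruction}.

Obstructions of this kind control the Hasse principle for torsors under tori (Harari--Szamuely \cite{HS}) and weak approximation for tori (Harari--Scheiderer--Szamuely \cite{HSS}). Linh extended these results to homogeneous spaces of $\SL_N$ whose geometric stabilizers are extensions of a group of multiplicative type by a unipotent group \cite{Linh1}. This covers finite commutative stabilizers. Colliot-Th\'el\`ene, Parimala and Suresh introduced further reciprocity obstructions, which involve all the divisors of a regular model of $C$ \cite{CTPS}.

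It is natural to ask whether these obstructions still suffice for finite noncommutative stabilizers, as the analogy with number fields suggests. We answer this question in the negative, for every field $K$ as above.

\begin{thm}\label{thm:Hasse}
There exist an integer $N$ and a homogeneous space $Y$ of $\SL_N$ over $K$ with the following properties.
\begin{enumerate}
\item The geometric stabilizers of $Y$ are finite supersolvable groups.
\item For every $v\in\Omega$ there is a point $P_v\in Y(K_v)$.
\item There is a zero-cycle $\mathfrak c$ of degree one on $Y^c$ such that $[P_v]=[\mathfrak c]$ in $\CH_0(Y^c_{K_v})$ for every $v\in\Omega$.
\item $Y(K)=\varnothing$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:WA}
There exist a homogeneous space $Y$ of some $\SL_N$ over $K$ with finite supersolvable geometric stabilizers, a point $P\in Y(K)$, a finite set $S\subset\Omega_0$, and points $P_v\in Y(K_v)$ for $v\in S$, with the following properties.
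\begin{enumerate}
\item $[P_v]=[P]$ in $\CH_0(Y^c_{K_v})$ for every $v\in S$.
\item The family $(P_v)_{v\in S}$ does not lie in the closure of $Y(K)$ in $\prod_{v\in S}Y(K_v)$.
\end{enumerate}
\end{thm}

In Theorem~\ref{thm:WA}, put $P_v=P$ for $v\notin S$. The conditions on zero-cycles rule out all reciprocity obstructions at once.

\begin{coro}\label{coro:Main}
Let $Y$ and $(P_v)_{v\in\Omega}$ be as in either theorem. For every $i\ge0$, every torsion Galois module $M$ over $K$, and every $\eta\in\HH^i_{\nr}(Y^c,M)$, there is a class in $\HH^i(K,M)$ that restricts to $\eta(P_v)$ for all $v\in\Omega$.
\end{coro}

\subsection{Organization of the manuscript}

The construction occupies Section~\ref{sec:Construction}. As in the work of Borovoi--Kunyavskii \cite{BK} and Linh \cite{Linh2}, stabilizers of nilpotency class $2$ let us encode cup-product equations. As in \cite{Linh2}, the smallness of local cohomology makes their local solutions rigid. Our equations are
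\begin{equation}\label{eq:Intro}
x_1\cup x_2=\chi_1\cup\chi_2,\qquad x_1\cup x_3=\chi_1\cup\chi_3,\qquad x_2\cup x_3=\chi_2\cup\chi_3,
\end{equation}
where the $\chi_a$ are given classes in $\HH^1(-,\Zbf/\ell)$ and $\ell$ is an odd prime. If the cohomology ring is the exterior algebra on the $\chi_a$, the only solutions are $x=\pm\chi$. More generally, a solution has a well-defined sign at each Gauss norm $|z|=\rho$ on the multiplicative group, and this sign is locally constant in $\rho$. On a Tate curve these norms form a circle. Twisting by the double cover that unwraps the circle forces the sign to change after one turn, so there is no global solution. The twist is invisible locally, because this cover splits at every discrete valuation. Such covers are a familiar source of failures of local--global principles, see \cite{HHK,CTPS}.

A single sign is still visible in cohomology, through the class $x_1\cup x_2\cup x_3$. To hide it, we take two copies of \eqref{eq:Intro}, for two primes $\ell_1\ne\ell_2$, and divide by the simultaneous change of sign. Only the product of the two signs survives. It can be changed by changing either factor, so the difference of the two resulting points is killed by a power of $\ell_1$ and by a power of $\ell_2$. In Section~\ref{sec:Obstruction} we make this precise and construct the zero-cycle $\mathfrak c$. Sylow subgroups are used there much as in Florence's examples of homogeneous spaces with a zero-cycle of degree one and no rational point \cite{Flo}.

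\section{Construction of the counterexamples}\label{sec:Construction}

We first work over a finite extension $L$ of $K$. The two theorems are treated together, and we refer to them as case (H) and case (W). For a field $F$, we write $\Gal_F$ for its absolute Galois group.

\subsection{The fields and the groups}

Choose a finite extension $k_1/k_0$ with $C(k_1)\neq\varnothing$. By Riemann--Roch, there is a function $t\in k_1(C)$ of odd degree $D$. We fix the following data.
\begin{itemize}
\item Two distinct primes $\ell_1,\ell_2$, both different from $p$ and greater than $2D$. Put $m=\ell_1\ell_2$ and $k=k_1(\mu_m)$. We identify $\mu_{\ell_i}$ with $\Zbf/\ell_i$ and write $(a)$ for Kummer classes.
\item A uniformizer $\pi$ of $k$, and a unit $u$ of $k$ whose reduction generates the multiplicative group of the residue field $\Fbf$. Thus $\bar u$ is not an $\ell_i$-th power, and $\bar u^2\neq1$.
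\end{itemize}
We now define fields $B\subseteq\Mcal$ containing $k$, an extension $L/B$ of degree $D$, an element $f\in B^\times$, and a character $\varepsilon\colon\Gal_B\to\Zbf/2$.

\medskip\noindent{\em Case} (W). Put $z=t$, $B=\Mcal=k(z)$, $L=k(C)$, $f=z$, and $\varepsilon=0$.

\medskip\noindent{\em Case} (H). Let $\Mcal$ be the fraction field of the ring of series $\sum_{n\in\Zbf}a_nz^n$ over $k$ that converge for $0<|z|<\infty$. Put $q=\pi^m$, and let $\tau$ be the automorphism $z\mapsto qz$ of $\Mcal$. We use the following facts on the Tate curves $E$ and $E'$ with parameters $q$ and $q^2$, see \cite{Roq,Tate}.
\begin{itemize}
\item The fixed fields of $\tau$ and $\tau^2$ in $\Mcal$ are $k(E)$ and $k(E')$. Their inclusion corresponds to an isogeny $E'\to E$ of degree $2$.
\item For every complete valued extension $F$ of $k$, the map $E'(F)\to E(F)$ is the projection $F^\times/q^{2\Zbf}\to F^\times/q^{\Zbf}$. In particular, it is surjective.
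\end{itemize}
Put $B=k(E)$, and let $\varepsilon$ be the character of $k(E')/B$. Embed $k(t)$ in $B$ by a function of degree $2$ and put $L=k(C)\otimes_{k(t)}B$. This is a field because $D$ is odd. The function
\[
\theta(z)=\prod_{n\ge0}(1-q^nz)\prod_{n\ge1}(1-q^nz^{-1})
\]
satisfies $\theta(qz)=-z^{-1}\theta(z)$. Hence $f:=z\,(\theta(\pi z)/\theta(z))^m$ is fixed by $\tau$ and lies in $B$.

\medskip
In both cases, $L$ is finite over $K$, the character $\varepsilon$ is trivial over $\Mcal$, and $f/z$ is an $m$-th power in $\Mcal$.

We turn to the groups. For $i=1,2$, put $V_i=(\Zbf/\ell_i)^3$ and $\Pi_i=V_i\times V_i\times\bigwedge^2V_i$, with the law
\begin{equation}\label{eq:Law}
(x,y,c)(x',y',c')=(x+x',\;y+y',\;c+c'+x\wedge x'-y\wedge y').
\end{equation}
Let $\iota_i$ be the automorphism $(x,y,c)\mapsto(-x,y,c)$ of $\Pi_i$. Define
\[
\Pi=(\Pi_1\rtimes\langle\iota_1\rangle)\times(\Pi_2\rtimes\langle\iota_2\rangle),\qquad\Gamma=V_1\times V_2\times\Zbf/2 .
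\]
There is a surjection $\Pi\to\Gamma$ sending $(x,y,c)\in\Pi_i$ to $y\in V_i$, and both $\iota_1$ and $\iota_2$ to the generator of $\Zbf/2$. Its kernel is
\[
G=(G_1\times G_2)\rtimes\langle\iota_1\iota_2\rangle,\qquad G_i=\{(x,0,c)\}\subset\Pi_i .
\]
Every subgroup of $\bigwedge^2V_i$, and every subgroup of $G_i$ containing $\bigwedge^2V_i$, is normal in $\Pi$. So $G$ has a filtration by normal subgroups of $\Pi$ with cyclic quotients. In particular, $G$ is supersolvable.

Let $\chi^{(i)}\colon\Gal_L\to V_i$ be the triple of Kummer characters $((u),(\pi),(f))$ modulo $\ell_i$, and put
\[
\gamma=(\chi^{(1)},\chi^{(2)},\varepsilon)\colon\Gal_L\longrightarrow\Gamma .
\]
Let $\Tcal$ be the corresponding $\Gamma$-torsor over $L$. Choose an embedding $\Pi\subset\SL_n(L)$ and set
\[
X=\Pi\backslash(\Tcal\times\SL_n),
\]
where $\Pi$ acts on $\Tcal$ through $\Gamma$ and on $\SL_n$ by left multiplication. This is a right homogeneous space of $\SL_n$ over $L$ with geometric stabilizer $G$.

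For a field $F\supseteq L$, a {\em lift} over $F$ is a continuous homomorphism $\varphi\colon\Gal_F\to\Pi$ that induces $\gamma|_{\Gal_F}$.

\begin{lemm}\label{lemm:Orbits}
After the choice of a point of $\Tcal(\bar F)$, the set $X(F)/\SL_n(F)$ is in bijection with the set of $G$-conjugacy classes of lifts over $F$. The bijection is compatible with extension of $F$. The $\Pi$-conjugacy class of the lift attached to a point does not depend on the choice.
\end{lemm}
\begin{proof}
The fibre of $\Tcal\times\SL_n\to X$ over an $F$-point is a $\Pi$-torsor with equivariant maps to $\Tcal_F$ and to $\SL_n$. Conversely, such data define an $F$-point. Since $\HH^1(F,\SL_n)=1$, every $\Pi$-torsor has an equivariant map to $\SL_n$, unique up to $\SL_n(F)$. So the orbits correspond to the $\Pi$-torsors with an equivariant map to $\Tcal_F$. These are classified by lifts modulo $G$. Forgetting the map to $\Tcal_F$ amounts to taking the $\Pi$-conjugacy class.
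\end{proof}

The next lemma is a form of the cup-product criterion used in \cite{BK} and \cite[\S2.2]{Linh2}.

\begin{lemm}\label{lemm:Cup}
Let $\varphi$ be a lift over $L$, and write its $i$-th component as $(x^{(i)},\chi^{(i)},c^{(i)})\,\iota_i^{\delta_i}$. Then $\delta_1,\delta_2$ are quadratic characters with $\delta_1+\delta_2=\varepsilon$, and $x^{(i)}$ is a cocycle with values in the twist $V_i(\delta_i)$. Over any field $F\supseteq L$ that trivializes $\delta_i$, the coordinates of $x^{(i)}$ satisfy
\[
x^{(i)}_a\cup x^{(i)}_b=\chi^{(i)}_a\cup\chi^{(i)}_b\quad\text{in }\HH^2(F,\Zbf/\ell_i),\qquad1\le a<b\le3 .
\]
\end{lemm}
\begin{proof}
The first assertions follow from the definition of $\Pi\to\Gamma$. Drop the index $i$. Over $F$, the law \eqref{eq:Law} shows that the $2$-cocycle $(g,h)\mapsto x_g\wedge x_h-\chi_g\wedge\chi_h$ equals $c_{gh}-c_g-c_h$, so it is a coboundary. Its $(a,b)$-coordinate has class $2(x_a\cup x_b-\chi_a\cup\chi_b)$, and $\ell$ is odd.
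\end{proof}

\subsection{Existence of local points}

By \eqref{eq:Law}, the set $\Delta_i=\{(y,y,0):y\in V_i\}$ is a subgroup of $\Pi_i$ that maps isomorphically onto $V_i$. Put
\[
\Delta=\Delta_1\times\Delta_2,\qquad\Delta'=\Delta_1\times\langle\iota_2\rangle .
\]
We call a point of $X(F)$ {\em standard} if its lift is $\Pi$-conjugate to a homomorphism with values in $\Delta$ or in $\Delta'$. A standard point remains standard over every extension of $F$.

If $\varepsilon$ is trivial over $F$, we have the two lifts
\begin{equation}\label{eq:Standard}
\varphi^\pm=\bigl((\chi^{(1)},\chi^{(1)},0),\,(\pm\chi^{(2)},\chi^{(2)},0)\bigr).
\end{equation}
They are conjugate under $\iota_2$, and $\varphi^+$ has values in $\Delta$. So both define standard points. In case (W) this gives standard points $P^+,P^-\in X(L)$.

\begin{lemm}\label{lemm:Local}
For every discrete valuation $w$ of $L$, the set $X(L_w)$ contains a standard point.
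\end{lemm}
\begin{proof}
It suffices to show, in case (H), that $\varepsilon$ is trivial over $L_w$. The unit group of $k$ is the product of a finite group and a group divisible by every prime other than $p$, so $w$ vanishes on it. As $1+\pi$ is a unit, we get $w(\pi)\ge0$.

If $w(\pi)>0$, then $L_w$ is a complete valued extension of $k$. The inclusion $k(E)\subset L_w$ is a point of $E(L_w)$, and it lifts to $E'(L_w)$. So $\varepsilon$ is trivial over $L_w$.

If $w(\pi)=0$, then $w$ lies over a closed point $e$ of $E$. The map $E'(k(e))\to E(k(e))$ is surjective, so the \'etale double cover $E'\to E$ splits at $e$. By Hensel's lemma, it splits over the completion of $k(E)$ at $e$, which is contained in $L_w$.
\end{proof}

\subsection{Signs at the Gauss norms}

For a real number $\rho>0$, the formula $|\sum a_nz^n|_\rho=\max|a_n|\rho^n$ defines an absolute value on $\Mcal$. For each $h\in\Mcal$, the function $\rho\mapsto|h|_\rho$ is continuous. Let $\Mcal_\rho$ be the completion. It is also the completion of $k(z)$, and its value group is generated by $|\pi|$ and $\rho$.

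\begin{lemm}\label{lemm:Rigid}
Let $\ell\in\{\ell_1,\ell_2\}$ and let $F/\Mcal_\rho$ be a field extension of degree less than $\ell$. Put $(\chi_1,\chi_2,\chi_3)=((u),(\pi),(z))$. If $x_1,x_2,x_3\in\HH^1(F,\Zbf/\ell)$ satisfy \eqref{eq:Intro}, then $x_1=s\cdot(u)$ for a unique sign $s=\pm1$.
\end{lemm}
\begin{proof}
Let $\kappa$ be the residue field of $F$. The field $F$ is henselian and contains $\mu_\ell$, and $\ell$ is odd and different from $p$. Hence $\HH^*(F,\Zbf/\ell)$ is the exterior algebra over $\HH^*(\kappa,\Zbf/\ell)$ on the Kummer classes of any elements whose values form a basis of the value group modulo $\ell$ \cite{Wad}. The ramification index and the residue degree of $F/\Mcal_\rho$ are less than $\ell$.

We claim that there is a basis $y,\varpi$ of the group $\pi^{\Zbf}z^{\Zbf}$ and a graded subalgebra $R$ such that $\HH^*(F,\Zbf/\ell)$ is free over $R$ with basis $1,(\varpi)$, and
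\[
(u),(y)\in R,\qquad(u)\cup(y)\ne0 .
\]
If $\rho\notin|\pi|^{\Qbf}$, then $\Mcal_\rho$ has residue field $\Fbf$ and value group of rank two. Take $y=\pi$ and $\varpi=z$, and let $R$ be generated by $\HH^*(\kappa,\Zbf/\ell)$ and $(\pi)$.

If $\rho\in|\pi|^{\Qbf}$, choose the basis so that $|y|_\rho=1$ and $\varpi$ is a uniformizer of $\Mcal_\rho$. The residue field of $\Mcal_\rho$ is then the rational function field $\Fbf(\bar y)$. Take $R=\HH^*(\kappa,\Zbf/\ell)$. The class $(\bar u)\cup(\bar y)$ has nonzero residue at $\bar y=0$, and it stays nonzero over $\kappa$ because the degree is prime to $\ell$. This proves the claim.

The system \eqref{eq:Intro} is preserved when the same invertible matrix is applied to $(x_2,x_3)$ and to $(\chi_2,\chi_3)$. So we may assume $\chi_2=(y)$ and $\chi_3=(\varpi)$. Write $x_a=r_a+c_a(\varpi)$ with $r_a\in R$ and $c_a\in\Zbf/\ell$. The coefficients of $(\varpi)$ in \eqref{eq:Intro} give
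\[
c_2r_1-c_1r_2=0,\qquad c_3r_1-c_1r_3=(u),\qquad c_3r_2-c_2r_3=(y).
\]
These relations imply $c_2(u)=c_1(y)$. The classes $(u)$ and $(y)$ are independent, since their product is nonzero. Thus $c_1=c_2=0$, $c_3\neq0$, $x_1=c_3^{-1}(u)$ and $x_2=c_3^{-1}(y)$. Finally, $x_1\cup x_2=(u)\cup(y)$ forces $c_3^2=1$. The sign is unique because $(u)\ne0$ and $\ell$ is odd.
\end{proof}

For the rest of this subsection, suppose we are given a point of $X(L)$, with lift $\varphi$ as in Lemma~\ref{lemm:Cup}. Let $L'$ be the quadratic \'etale $L$-algebra attached to $\delta_1$, and put
\[
A=L'\otimes_B\Mcal .
\]
This is an \'etale $\Mcal$-algebra of rank $2D$. The map $L'\to A$ trivializes $\delta_1$. In case (H), the inclusion $k(E')\subset\Mcal$ trivializes $\varepsilon$. So in both cases $\delta_1$ and $\delta_2$ come with trivializations over $A$. The first coordinate of $x^{(i)}$ therefore restricts to a class
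\[
(a_i)\in\HH^1(A,\Zbf/\ell_i),\qquad a_i\in A^\times .
\]

Write $A\otimes_{\Mcal}\Mcal_\rho=\prod_{w\mid\rho}A_w$ as a product of fields. Each $A_w$ has degree at most $2D<\ell_i$ over $\Mcal_\rho$, and $(f)=(z)$ over $\Mcal$. By Lemmas~\ref{lemm:Cup} and~\ref{lemm:Rigid}, there are unique signs $s_i(w)$ with
\[
(a_i)=s_i(w)\cdot(u)\quad\text{in }\HH^1(A_w,\Zbf/\ell_i).
\]
We count the places at which the two signs agree:
\[
\nu(\rho)=\sum_{w\mid\rho,\ s_1(w)=s_2(w)}[A_w:\Mcal_\rho].
\]

\begin{lemm}\label{lemm:Constant}
The function $\nu$ is constant on $(0,\infty)$.
\end{lemm}
\begin{proof}
Call $b\in A$ {\em $\rho$-small} if $|b|_w<1$ for all $w\mid\rho$. This holds if and only if all nonleading coefficients of the characteristic polynomial of $b$ over $\Mcal$ satisfy $|\cdot|_\rho<1$. It is therefore an open condition on $\rho$.

Fix $\rho_0$. Since $A$ is dense in $\prod_{w\mid\rho_0}A_w$, we can choose $t_i\in A^\times$ close to $u^{s_i(w)}$ at each $w\mid\rho_0$, and then $g_i\in A^\times$, such that the elements
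\begin{equation}\label{eq:Small}
(t_i-u)(t_i-u^{-1})\qquad\text{and}\qquad a_it_i^{-1}g_i^{-\ell_i}-1\qquad(i=1,2)
\end{equation}
are $\rho_0$-small. They are then $\rho$-small for all $\rho$ near $\rho_0$.

Suppose the elements \eqref{eq:Small} are $\rho$-small, and let $w\mid\rho$. Then $t_i$ reduces at $w$ to $\bar u$ or to $\bar u^{-1}$, and $(a_i)=(t_i)$ over $A_w$ by Hensel's lemma. By uniqueness of the sign,
\begin{equation}\label{eq:Reduction}
t_i\text{ reduces at $w$ to }\bar u^{\,s_i(w)} .
\end{equation}
So the characteristic polynomial $\Phi(T)\in\Mcal[T]$ of $t_1/t_2$ is congruent, for $|\cdot|_\rho$, to
\[
(T-1)^{\nu(\rho)}(T-u^2)^{\nu'}(T-u^{-2})^{\nu''}\in k[T]
\]
for some $\nu',\nu''\ge0$. The congruence obtained at $\rho_0$ persists for $\rho$ near $\rho_0$. Since $\bar u^2\ne1$, comparing the multiplicities of the root $1$ gives $\nu(\rho)=\nu(\rho_0)$. Thus $\nu$ is locally constant, hence constant.
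\end{proof}

\subsection{Absence of rational points}

\begin{prop}\label{prop:Hasse}
In case {\rm(H)}, we have $X(L)=\varnothing$.
\end{prop}
\begin{proof}
Suppose that $X(L)\ne\varnothing$, and keep the above notation. The involution of $L'/L$ acts on $A$ and reverses the trivializations of both $\delta_1$ and $\delta_2$. So it sends $(a_i)$ to $-(a_i)$ for $i=1,2$. It permutes the places $w\mid\rho$, preserves their degrees, and changes both signs $s_i(w)$. In particular, it fixes no place, and it preserves the condition $s_1(w)=s_2(w)$. Hence $\nu(\rho)$ is even.

The automorphism $\mathrm{id}\otimes\tau$ of $A$ is trivial on $L'$ and nontrivial on $k(E')$. So it fixes $(a_1)$ and sends $(a_2)$ to $-(a_2)$. As $|\tau h|_\rho=|h|_{|q|\rho}$, it gives a degree-preserving bijection between the places over $\rho$ and those over $|q|\rho$. This bijection preserves $s_1$ and changes $s_2$. Therefore
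\[
\nu(|q|\rho)=2D-\nu(\rho).
\]
By Lemma~\ref{lemm:Constant} we get $\nu(\rho)=D$, which is odd. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:WA}
In case {\rm(W)}, no point of $X(L)$ lies in $P^+\cdot\SL_n(L_w)$ for every zero $w$ of $z$ and in $P^-\cdot\SL_n(L_w)$ for every pole $w$ of $z$.
\end{prop}
\begin{proof}
Suppose there is such a point. Here $\Mcal=k(z)$ and $A=L'$. At a zero of $z$, the lift $\varphi$ is $G$-conjugate to $\varphi^+$. Conjugating $\varphi^+$ by an element of $G$ either preserves the pair $(x^{(1)},x^{(2)})$ or changes the sign of both members. So at each place of $A$ above $z=0$ there is a sign $s$ such that $(a_1)=s\cdot(u)$ and $(a_2)=s\cdot(u)$ in the completion.

By approximation, we can choose $t_1=t_2$ and $g_1,g_2$ in $A^\times$ so that the elements \eqref{eq:Small} vanish at all places above $z=0$. The nonleading coefficients of their characteristic polynomials then vanish at $z=0$. Hence these elements are $\rho$-small for all small enough $\rho$. For such $\rho$, \eqref{eq:Reduction} gives $\nu(\rho)=2D$.

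At the poles of $z$, the lift is $G$-conjugate to $\varphi^-$ and the two signs are opposite. The same argument with $t_2=t_1^{-1}$ gives $\nu(\rho)=0$ for all large enough $\rho$. This contradicts Lemma~\ref{lemm:Constant}.
\end{proof}

\section{Vanishing of the reciprocity obstructions}\label{sec:Obstruction}

\subsection{Passing to the ground field}

Let $X_0=R_{L/K}X$ and $H=R_{L/K}\SL_n$ be the Weil restrictions. Embed $H$ in $\SL_N$, with $N=n[L:K]$, and form the contracted product
\[
Y=X_0\times^H\SL_N .
\]
This is a homogeneous space of $\SL_N$ over $K$. Its geometric stabilizer is $G^{[L:K]}$, which is supersolvable.

Let $F\supseteq K$ be a field, and write $F\otimes_KL=\prod_jF_j$ as a product of fields. We have $\HH^1(F,H)=1$, so the $H$-torsor $X_0\times\SL_N\to Y$ is surjective on $F$-points. This gives a bijection
\begin{equation}\label{eq:Restriction}
Y(F)/\SL_N(F)\;\cong\;X_0(F)/H(F)\;=\;\prod_jX(F_j)/\SL_n(F_j),
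\end{equation}
compatible with extension of $F$. We call a point of $Y(F)$ {\em standard} if all its components in \eqref{eq:Restriction} are standard.

\subsection{A global zero-cycle}

\begin{lemm}\label{lemm:Unique}
Let $F\supseteq L$ be a field such that $\gamma(\Gal_F)$ is an $r$-group for some prime $r$. Then the standard points of $X(F)$ form exactly one orbit under $\SL_n(F)$.
\end{lemm}
\begin{proof}
Put $U=\Delta_i$ if $r=\ell_i$, $U=\langle\iota_2\rangle$ if $r=2$, and $U=1$ otherwise. The group $U$ maps isomorphically onto the Sylow $r$-subgroup of $\Gamma$. So there is a unique lift $\psi$ over $F$ with values in $U$, and it is standard.

Let $\varphi$ be the lift of any standard point. Since $\Gamma$ is abelian, every $\Pi$-conjugate of $\varphi$ is again a lift. One of them has values in $\Delta$ or $\Delta'$. These two groups inject into $\Gamma$, and their $r$-subgroups lie in $U$. So this conjugate is $\psi$.

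It remains to see that the $\Pi$-conjugacy class of $\psi$ is a single $G$-conjugacy class. For this, it suffices that the centralizer of $U$ in $\Pi$ surjects onto $\Gamma$.
\begin{itemize}
\item If $r=\ell_1$, the centralizer contains $\Delta_1$, $\Pi_2$ and $\iota_2$.
\item If $r=\ell_2$, it contains $\Delta_2$, $\Pi_1$ and $\iota_1$.
\item If $r=2$, it contains $\Pi_1$, $\iota_2$ and the elements $(0,y,0)$ of $\Pi_2$.
\end{itemize}
In each case these elements generate $\Gamma$. The case $U=1$ is clear. We conclude by Lemma~\ref{lemm:Orbits}.
\end{proof}

\begin{prop}\label{prop:Cycle}
There is a zero-cycle $\mathfrak c$ of degree one on $Y^c$ such that $[P]=[\mathfrak c]$ in $\CH_0(Y^c_F)$ for every field $F\supseteq K$ and every standard point $P\in Y(F)$.
\end{prop}
\begin{proof}
Let $\tilde L/K$ be a finite Galois extension containing the extension of $L$ cut out by $\gamma$. For each prime $r$, let $K_r$ be the fixed field of a Sylow $r$-subgroup of $\Gal(\tilde L/K)$, and put $d_r=[K_r:K]$. If $F'$ is a field containing $K_r$, then $\Gal(F'\tilde L/F')$ is an $r$-group. So Lemma~\ref{lemm:Unique} applies to every factor of $F'\otimes_KL$. By \eqref{eq:Restriction}, the standard points of $Y(F')$ form exactly one orbit under $\SL_N(F')$. The group $\SL_N(F')$ is generated by elementary matrices, so any two of these points are joined by a chain of rational curves. They are therefore rationally equivalent on $Y^c_{F'}$.

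Choose a standard point $Q_r\in Y(K_r)$, and let $\mathfrak c_r$ be its pushforward to $Y^c$. This is a zero-cycle of degree $d_r$. Now let $P\in Y(F)$ be standard. Over each factor $F'$ of $F\otimes_KK_r$, the points $P$ and $Q_r$ are both standard, hence rationally equivalent. Pushing forward to $F$ and summing over the factors gives
\[
[\mathfrak c_r]=d_r[P]\quad\text{in }\CH_0(Y^c_F).
\]
Since $d_r$ is prime to $r$ for every $r$, there are integers $n_r$, almost all zero, with $\sum n_rd_r=1$. The cycle $\mathfrak c=\sum n_r\mathfrak c_r$ has the required property.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Hasse}]
Take $Y$ as in case (H). For $v\in\Omega$, the factors of $K_v\otimes_KL$ are the completions $L_w$ with $w\mid v$. By Lemma~\ref{lemm:Local} and \eqref{eq:Restriction}, there is a standard point $P_v\in Y(K_v)$. Proposition~\ref{prop:Cycle} provides $\mathfrak c$. Finally, $Y(K)=\varnothing$ by Proposition~\ref{prop:Hasse} and \eqref{eq:Restriction}.
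\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WA}]
Take $Y$ as in case (W), and let $P\in Y(K)$ correspond to $P^+$. Let $S\subset\Omega_0$ be the set of places below the zeros and poles of $z$ in $L$. For $v\in S$, choose $P_v\in Y(K_v)$ whose component at $w\mid v$ in \eqref{eq:Restriction} is the orbit of $P^-$ if $w$ is a pole of $z$, and the orbit of $P^+$ otherwise. The points $P$ and $P_v$ are standard, so $[P_v]=[\mathfrak c]=[P]$ by Proposition~\ref{prop:Cycle}.

The orbit maps $\SL_N\to Y$ are \'etale, so each orbit $P_v\cdot\SL_N(K_v)$ is open in $Y(K_v)$. By Proposition~\ref{prop:WA}, the product of these orbits over $v\in S$ contains no point of $Y(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Main}]
For every field $F\supseteq K$, evaluation of $\eta$ followed by corestriction defines a homomorphism $\CH_0(Y^c_F)\to\HH^i(F,M)$, compatible with extension of $F$ (see \cite{Rost,Mer}). All the $P_v$ are rationally equivalent to one zero-cycle defined over $K$. The value of $\eta$ on this cycle is the required class.
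\end{proof}

\begin{remk}
Suppose that $p\ne3,5$ and $\mu_{15}\subset k_0$, and that $K$ is $k_0(z)$ in case (W), or the function field of the Tate curve with parameter $\pi^{15}$ in case (H). The proofs then apply with $D=1$, $(\ell_1,\ell_2)=(3,5)$ and $L=B=K$, so $Y=X$. The stabilizer is $G$, of order $2\cdot15^6$. It is supersolvable as a group with an outer Galois action, which is exactly the hypothesis of \cite[Th\'eor\`eme~B]{HW}. So the statement of that theorem does not carry over to $p$-adic function fields.
\end{remk}

\begin{remk}
Proposition~\ref{prop:Cycle} holds over every field containing $K$. Hence the families $(P_v)$ also escape every reciprocity obstruction defined over a finite extension of $K$. On the other hand, Lemma~\ref{lemm:Unique} needs the element $\iota_1\iota_2\in G$, which acts nontrivially on $G_1$ and $G_2$. Our theorems therefore say nothing about nilpotent stabilizers.
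\end{remk}

\end{document}
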